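\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\bF}{\mathbf F}
\newcommand{\bg}{\mathbf g}
\newcommand{\fg}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{question}{Question}

\title[A short proof of the min-max theorem with prescribed genus]{A short proof of the min-max theorem for\\ minimal surfaces with prescribed genus}
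\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chu, Li and Wang proved that a closed orientable $3$-manifold of positive Ricci curvature contains an embedded minimal surface of genus $g$ whenever it carries a family of surfaces of genus $\le g$ that cannot be pinched off to genus $\le g-1$. We give a short proof. We find a small handle by counting intersections with the edges of a triangulation, and remove it by collapsing balls one at a time. No systolic inequality, length estimate or optimal family is needed.
\end{abstract}

\maketitle

\section{Introduction}

The min-max theory of Simon and Smith produces embedded minimal surfaces in $3$-manifolds, together with an upper bound on their genus \cite{Smi82,CD03,DP10,Ket19}. Prescribing the genus exactly is harder, because handles may collapse along a min-max sequence. Wang--Zhou \cite{WZ23} proved a multiplicity one theorem in this theory, and used it to find four minimal spheres in every $3$-sphere with a bumpy or Ricci-positive metric. Building on it, Chu--Li \cite{CL24} and X.~Li--Z.~Wang \cite{LW24} constructed several minimal tori in Ricci-positive $3$-spheres. For general genus one can ask:

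\begin{question}
Which topological property of a family of surfaces forces the existence of a minimal surface of genus exactly $g$?
\end{question}

Chu, Li and Wang \cite{CLW25} gave the following answer. Write $\cS_{\le g}(M)$ for the set of separating surfaces in $M$ that have finite area, finitely many singular points, and genus at most $g$. A pinch-off process moves such a surface by isotopies, pinches necks, and shrinks components to points. Precise definitions are in \S\ref{sec:prelim}.

\begin{thm}[Chu--Li--Wang]\label{thm:main}
Let $g\ge1$, and let $M$ be a closed orientable Riemannian $3$-manifold whose Ricci curvature is positive. If a Simon--Smith family
\[
\Phi:X\to\cS_{\le g}(M)
\]
admits no deformation via pinch-off processes to a family in $\cS_{\le g-1}(M)$, then $M$ contains an orientable embedded minimal surface of genus $g$ whose area is at most $\max_{x\in X}\area(\Phi(x))$.
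\end{thm}

This theorem belongs to a program that has produced minimal surfaces of every genus, and four of genus two, in Ricci-positive $3$-spheres \cite{Chu25,CLW26}. To our knowledge the proof in \cite{CLW25} is the only one in the literature. The purpose of this paper is to give a simpler one.

\begin{rmk}
The results on minimal surfaces that we quote are stated in \S\ref{sec:minmax}. They all predate \cite{CLW25} and are also inputs to the proof there, and none of them bounds the genus of a min-max surface from below. We use no result first proved in \cite{CLW25}. That paper derives Theorem \ref{thm:main} from a finer theorem on ``topologically optimal families'', which is needed for the counting results of \cite{CLW26}. We bypass that theorem and do not reprove it.
\end{rmk}

\subsection{Main ideas}
Call a Simon--Smith family in $\cS_{\le g}(M)$ \emph{reducible} if it can be deformed via pinch-off processes into $\cS_{\le g-1}(M)$, and \emph{irreducible} otherwise. The outline of the proof is that of \cite{CL24,CLW25}. One makes the metric generic and runs min-max. If the resulting surface $\Gamma$ has genus less than $g$, one pinches off the small handles of the members near $\Gamma$, and pays for the added area with the unstable directions of $\Gamma$. The simplifications are in three places.

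\subsubsection{A family of least width}
In \cite{CLW25}, min-max is run repeatedly, the genus near each $\Gamma$ is lowered all the way to $\fg(\Gamma)$, and the pieces are assembled into an optimal family. We take an irreducible family of least width instead. Then it is enough to lower the genus once, and only by one.

\subsubsection{One small loop}
The main work in \cite[\S5]{CLW25} is to find $\fg(S)-\fg(\Gamma)$ homologically independent short loops on a surface $S$ close to $\Gamma$. This is done by smoothing $S$, cutting it along curves of controlled length over a perturbed triangulation of $\Gamma$, and applying a systolic inequality inductively. We need only one non-separating loop, of small diameter but any length.

To find it we triangulate $M$ rather than $\Gamma$. After a small shift of the triangulation, $S$ crosses exactly the same edges as $\Gamma$, each once. If no tetrahedron contained a non-separating loop, $S$ would then have the same genus as $\Gamma$. This is an elementary use of the normal surfaces of Kneser and Haken \cite{Kne29,Hak61}, and it applies directly to singular $S$. Averaging over shifts of a skeleton goes back to Federer--Fleming \cite{FF60}. It also appears in \cite[\S5.2]{CLW25}, where it provides segments normal to $\Gamma$ that meet $S$ once.

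\subsubsection{One ball at a time}
Following Chu--Li \cite{CL24}, we remove a handle by cutting along a sphere around it and shrinking what is inside. In \cite{CL24,CLW25} many balls are treated simultaneously. Their boundaries are made disjoint by a combinatorial argument of Pitts \cite{Pit81}, and area is controlled through the lengths of the cutting curves. We treat the balls in succession, with increasing radii, and allow them to overlap. Area is controlled by first squeezing the ball to a tiny size. Colding--De~Lellis \cite[\S7]{CD03} use a similar squeezing for isotopies.

\subsection{Organization}
In \S\ref{sec:prelim} we collect definitions and quoted results, and state the genus reduction result, Proposition \ref{prop:reduce}. In \S\ref{sec:main} we deduce Theorem \ref{thm:main} from it. The small loop is found in \S\ref{sec:loop}, and Proposition \ref{prop:reduce} is proved in \S\ref{sec:pinch}.

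\section{Preliminaries}\label{sec:prelim}

Throughout, $(M,\bg)$ is a closed orientable Riemannian $3$-manifold, area means $\cH^2$, and $B(p,r)$ and $\overline B(p,r)$ are open and closed geodesic balls. Parameter spaces $X$ are finite cubical or simplicial complexes, which we regard as subsets of some $\R^m$. The three definitions below are those of \cite[\S2]{CLW25}.

\subsection{Surfaces with singularities}

\begin{defn}
A closed set $S\subset M$ of finite area is a \emph{punctate surface} if:
\begin{enumerate}
\item for some finite set $P\subset S$, called a \emph{punctate set}, $S^\circ=S\setminus P$ is a smooth embedded orientable surface;
\item once the isolated points of $S$ are discarded, its complement is the union of two disjoint open sets, the \emph{sides} of $S$, and it is the boundary of each.
\end{enumerate}
The \emph{genus} $\fg(S)$ is that of $S^\circ$, namely the supremum of the total genera of its compact subsurfaces. It does not depend on $P$. We write $\cS(M)$ for the set of punctate surfaces, and $\cS_{\le g}(M)$ for those of genus at most $g$.
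\end{defn}

For an open set $U$, $\fg(S\cap U)$ denotes the genus of $S^\circ\cap U$. The distance $\bF(S,S')$ is the sum of the varifold distance and the mod $2$ flat distance. Thus $\bF(S_i,S)\to0$ means that $S_i\to S$ as varifolds and that $\vol(\Omega_i\triangle\Omega)\to0$ for suitable sides $\Omega_i$ and $\Omega$. We allow the empty surface, which has genus $0$. By the isoperimetric inequality, $\bF(S,\emptyset)\to0$ as $\area(S)\to0$.

A \emph{loop} of $S$ is a piecewise smooth embedded circle in $S^\circ$. It is \emph{non-separating} if it does not disconnect its component, or equivalently if some other loop crosses it exactly once. Any subsurface of positive genus contains such a loop. Cutting along a loop and capping both sides with discs lowers the genus by one if the loop is non-separating, and preserves the genus otherwise. In particular,
\begin{equation}\label{eq:drop}
\text{if $S\in\cS_{\le g}(M)$ has a non-separating loop in $B(p,r)$, then }\fg(S\setminus\overline B(p,r))\le g-1.
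\end{equation}

\subsection{Simon--Smith families}

\begin{defn}\label{def:family}
A map $\Psi:X\to\cS(M)$ is a \emph{Simon--Smith family} if:
\begin{enumerate}
\item $\area(\Psi(x))$ is continuous in $x$;
\item $\{(x,q):q\in\Psi(x)\}$ is closed in $X\times M$;
\item there are a number $N$ and punctate sets $P(x)$ for $\Psi(x)$, each with at most $N$ points, such that as $x\to x_0$ the surface $\Psi(x)$ converges smoothly (as a graph) to $\Psi(x_0)$ on compact subsets of $M\setminus P(x_0)$.
\end{enumerate}
In this case we say that $\Psi$ has \emph{at most $N$ punctures}.
\end{defn}

Such a family is $\bF$-continuous \cite[Proposition 2.8]{CL24}. The notion does not depend on the metric: given (3), condition (1) says that the area of $\Psi(x)$ near $P(x_0)$ is uniformly small for $x$ near $x_0$.

The class $\Lambda(\Psi)$ consists of the families $x\mapsto\varphi_{1,x}(\Psi(x))$, where $\varphi:[0,1]\times X\to\operatorname{Diff}(M)$ is continuous and $\varphi_{0,x}=\id$. They obey the same bound $N$ as $\Psi$. The \emph{width} of $\Psi$ is $\inf_{\Psi'\in\Lambda(\Psi)}\max_x\area(\Psi'(x))$.

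\subsection{Min-max theorems}\label{sec:minmax}
Minimal surfaces are closed. For $L>0$, let $\cW_{L,\le g}$ be the set of varifolds $\sum_j m_j|\Gamma_j|$ of mass $L$ with the following properties. The $\Gamma_j$ are disjoint connected embedded minimal surfaces, the $m_j$ are positive integers that are even for non-orientable $\Gamma_j$, and
\[
\sum_{\Gamma_j\text{ orientable}}m_j\fg(\Gamma_j)+\frac12\sum_{\Gamma_j\text{ non-orientable}}m_j(\fg(\Gamma_j)-1)\le g .
\]
The next theorem is the Simon--Smith theorem with Ketover's genus bound and Wang--Zhou's multiplicity one theorem, in the form proved by Chu--Li. It is also recalled in \cite[\S2.4]{CLW25}.

\begin{thm}[{\cite[Theorem 2.16 and \S3]{CL24}}]\label{thm:minmax}
Let $\Psi:X\to\cS_{\le g}(M)$ be a Simon--Smith family of width $L>0$.
\begin{enumerate}
\item There is an element of $\cW_{L,\le g}$ in which every unstable two-sided $\Gamma_j$ has $m_j=1$, and every one-sided $\Gamma_j$ has a stable double cover.
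\item If $\cW_{L,\le g}=\{|\Gamma|\}$, then for each $\delta>0$ there are $\eta>0$ and $\Psi'\in\Lambda(\Psi)$ such that $\bF(\Psi'(x),\Gamma)<\delta$ whenever $\area(\Psi'(x))\ge L-\eta$.
\end{enumerate}
\end{thm}

We also use White's local min-max theorem, in the version of Marques--Neves.

\begin{thm}[{\cite{Whi94}, \cite[Theorem 6.1]{MN21}}]\label{thm:local}
Let $\Gamma$ be a non-degenerate embedded minimal surface of index $k\ge1$. There are $\eps_0>0$ and a smooth family of diffeomorphisms $F_v$ of $M$, indexed by the closed unit ball of $\R^k$, such that $F_0=\id$ and:
\begin{enumerate}
\item $v\mapsto\area(F_v(\Gamma))$ is strictly concave, that is, its Hessian is negative definite;
\item every mod $2$ cycle $S$ within flat distance $\eps_0$ of $\Gamma$ satisfies $\max_v\area(F_v(S))\ge\area(\Gamma)$.
\end{enumerate}
\end{thm}

Finally, we need three standard facts about a metric $\bg$ of positive Ricci curvature.
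\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Any two minimal surfaces intersect \cite{Fra66}, and two-sided immersed minimal surfaces are unstable. Connected orientable embedded surfaces separate $M$, since $\pi_1(M)$ is finite.
\item\label{M2} Let $\bg_i\to\bg$ smoothly, and let $\Gamma_i$ be orientable embedded $\bg_i$-minimal surfaces of a fixed genus. Then a subsequence converges smoothly, with multiplicity one, to an embedded $\bg$-minimal surface \cite{CS85} (for varying metrics see also \cite{Whi87}).
\item\label{M3} The metric $\bg$ is a smooth limit of \emph{generic} metrics. By this we mean metrics in which all embedded minimal surfaces are non-degenerate, and the areas of the connected ones are linearly independent over $\Z$ \cite{Whi91,Whi17}, \cite[\S8]{MN21}.
\end{enumerate}

\subsection{Pinch-off processes and genus reduction}

\begin{defn}
A path $(S_t)_{t\in[0,1]}$ in $\cS(M)$ is a \emph{pinch-off process} if it moves by isotopy near every point of $[0,1]\times M$, with finitely many exceptions $(t_0,p)$, $t_0>0$. In a ball around $p$, each exception is of one of two kinds.
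\begin{enumerate}
\item \emph{Surgery.} The surface moves by isotopy before time $t_0$, when it becomes a double cone with vertex $p$, up to diffeomorphism. It then stays a double cone or opens into two discs.
\item \emph{Shrinking.} The surface avoids the boundary of the ball. The part inside moves by isotopy before time $t_0$, when it becomes the single point $p$. This point may move afterwards.
\end{enumerate}
A \emph{deformation via pinch-off processes} of $\Psi$, or simply a \emph{deformation}, is a Simon--Smith family $H$ on $[0,1]\times X$ such that $H(0,\cdot)=\Psi$ and each $H(\cdot,x)$ is a pinch-off process.
\end{defn}

A process is \emph{supported} in $E\subset M$ if $S_t\setminus E$ does not depend on $t$. The following facts are immediate from the definitions.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Deformations can be concatenated, and a continuous family of ambient isotopies gives a deformation. So any family obtained by deforming an irreducible family is irreducible.
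\item\label{D2} Let $H$ be a deformation of $\Psi$ defined over a neighborhood of the support of a continuous function $\chi:X\to[0,1]$. Then $H(t\chi(x),x)$, extended by $\Psi(x)$, is a deformation of $\Psi$. We call it $H$ \emph{cut off by} $\chi$.
\item\label{D3} If a pinch-off process is supported in a compact subset of an open set $U$, then $\fg(S_t\cap U)$ is non-increasing. In particular $\fg(S_t)$ is always non-increasing.
\end{enumerate}

The key intermediate result says that near a surface of lower genus, the genus can be lowered at a small cost in area. It needs no assumption on curvature or minimality.

\begin{prop}[Genus reduction]\label{prop:reduce}
Let $\Gamma\in\cS_{\le g-1}(M)$ be smooth, possibly empty. Given integers $m,N\ge1$ and $\eps>0$, there is $\delta>0$ with the following property. Let $\Psi:X\to\cS_{\le g}(M)$ be a Simon--Smith family with $X\subset\R^m$ and at most $N$ punctures. Let $K\subset X$ be a compact set on which $\bF(\Psi(x),\Gamma)<\delta$. Then $\Psi$ has a deformation $H$ such that, for all $x\in K$ and $t\in[0,1]$,
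\[
\fg(H(1,x))\le g-1\qquad\text{and}\qquad\area\big(H(t,x)\setminus\Psi(x)\big)\le\eps .
\]
\end{prop}

\section{Proof of Theorem \ref{thm:main} via Proposition \ref{prop:reduce}}\label{sec:main}

\subsection{Generic metrics}
Assume first that $\bg$ is generic and has positive Ricci curvature.

\medskip\noindent\textbf{Step 1. An irreducible family of least width.}
Consider any Simon--Smith family in $\cS_{\le g}(M)$ of width $L>0$. By Theorem \ref{thm:minmax}(1) and \ref{M1}, $L$ is the area of a connected, orientable, unstable, embedded minimal surface $\Gamma$ of genus $\le g$. Linear independence of areas then gives $\cW_{L,\le g}=\{|\Gamma|\}$. By \ref{M2} and non-degeneracy, there are only finitely many such surfaces $\Gamma$. So only finitely many widths occur.

Since $\Phi$ is irreducible, we can therefore choose, among the irreducible families in $\cS_{\le g}(M)$ over all parameter spaces, one of least width $L$. Call it $\Psi:X\to\cS_{\le g}(M)$. Then $L\le\max_x\area(\Phi(x))$. Fix $m$ and $N$ such that $X\subset\R^m$ and $\Psi$ has at most $N$ punctures.

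We have $L>0$. Otherwise $\Lambda(\Psi)$ would contain families of arbitrarily small area, and these are reducible by Proposition \ref{prop:reduce} with $\Gamma=\emptyset$ and $K=X$. So $\cW_{L,\le g}=\{|\Gamma|\}$ as above, and it suffices to show that $\fg(\Gamma)=g$. Suppose instead that $\fg(\Gamma)\le g-1$.

\medskip\noindent\textbf{Step 2. A direction that lowers area.}
Take $F_v$ from Theorem \ref{thm:local}, and put $A_S(v)=\area(F_v(S))$. This is the integral over $S$ of the tangential Jacobian of $F_v$, so the $C^2$ function $A_S$ depends continuously on the varifold $S$. Hence there are $c>0$ and $\delta_0\in(0,\eps_0)$ such that $D^2A_S\le-2c\,\mathrm{Id}$ whenever $\bF(S,\Gamma)<\delta_0$.

Suppose that moreover $\area(S)<L$. Then $\nabla A_S(0)\ne0$, for otherwise concavity would give $\max A_S=A_S(0)<L$, contrary to Theorem \ref{thm:local}(2). The unit vector $v_S=-\nabla A_S(0)/|\nabla A_S(0)|$ is $\bF$-continuous in such $S$, and Taylor's theorem gives
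\begin{equation}\label{eq:push}
\area(F_{sv_S}(S))\le\area(S)-cs^2\qquad(0\le s\le1).
\end{equation}

\medskip\noindent\textbf{Step 3. Lower the genus or the area of every member.}
Let $\ell$ be a Lipschitz constant for all the $F_v$. Take $\delta\le\delta_0$ from Proposition \ref{prop:reduce} with $\eps=c/\ell^2$. Write $a(x)=\area(\Psi(x))$. By Theorem \ref{thm:minmax}(2) and \ref{D1}, after replacing $\Psi$ by a member of $\Lambda(\Psi)$, we may assume that for some $\eta>0$,
\[
\bF(\Psi(x),\Gamma)<\delta\quad\text{on}\quad K=\{a\ge L-4\eta\}.
\]
Let $H$ be the deformation given by Proposition \ref{prop:reduce}. Choose continuous $\chi,\lambda:X\to[0,1]$ with
\begin{align*}
&\chi=1\text{ on }\{a\ge L-2\eta\},&&\chi=0\text{ on }\{a\le L-3\eta\},\\
&\lambda=1\text{ on }\{L-3\eta\le a\le L-2\eta\},&&\lambda=0\text{ outside }\{L-4\eta<a<L-\eta\}.
\end{align*}
The vector $v(x)=\lambda(x)v_{\Psi(x)}$, taken to be $0$ where $\lambda=0$, is continuous on $X$. Define
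\[
\Psi'(x)=F_{v(x)}\big(H(\chi(x),x)\big).
\]
This family is obtained from $\Psi$ by $H$ cut off by $\chi$, followed by the isotopies $F_{tv(x)}$. So it is irreducible. There are three cases.
\begin{itemize}
\item If $a(x)\ge L-2\eta$, then $\chi(x)=1$, so $\fg(\Psi'(x))\le g-1$.
\item If $L-3\eta\le a(x)\le L-2\eta$, then $\lambda(x)=1$, and \eqref{eq:push} gives
\[
\area(\Psi'(x))\le\area\big(F_{v(x)}(\Psi(x))\big)+\ell^2\eps\le a(x)-c+c=a(x).
\]
\item If $a(x)\le L-3\eta$, then $\Psi'(x)=F_{v(x)}(\Psi(x))$, which has area at most $a(x)$ by \eqref{eq:push}.
\end{itemize}
Thus $\Psi'$ has area less than $L$ on the compact set $Z=\{a\le L-2\eta\}$, and genus at most $g-1$ outside $Z$.

\medskip\noindent\textbf{Step 4. Contradiction.}
After subdividing $X$, there is a subcomplex $Y$ that contains $Z$ in its interior and on which $\Psi'$ still has area less than $L$. By the minimality of $L$, some deformation takes $\Psi'|_Y$ into $\cS_{\le g-1}(M)$. Cut it off by a function that equals $1$ on $Z$ and is supported in the interior of $Y$. The resulting deformation of $\Psi'$ ends in $\cS_{\le g-1}(M)$: over $Z$ by construction, and outside $Z$ by \ref{D3}. So $\Psi'$ is reducible, a contradiction. Hence $\fg(\Gamma)=g$.

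\subsection{General metrics}
By \ref{M3}, choose generic metrics $\bg_i\to\bg$ of positive Ricci curvature. The hypothesis on $\Phi$ does not depend on the metric. So there are orientable embedded $\bg_i$-minimal surfaces $\Gamma_i$ of genus $g$ with $\area_{\bg_i}(\Gamma_i)\le\max_x\area_{\bg_i}(\Phi(x))$. By \ref{M2}, a subsequence converges smoothly with multiplicity one, and the limit is the required surface. \qed

\section{Existence of a small non-separating loop}\label{sec:loop}

\begin{prop}\label{prop:loop}
Let $\Gamma\in\cS(M)$ be smooth, possibly empty, and let $\rho>0$. There is $\delta>0$ such that every punctate surface $S$ with $\bF(S,\Gamma)<\delta$ and $\fg(S)>\fg(\Gamma)$ has a non-separating loop in some ball of radius $\rho$.
\end{prop}

\begin{proof}
\textbf{Step 0. Set up.}
Fix a smooth triangulation $\cT$ of $M$, with simplices of diameter less than $\rho/2$, such that $\Gamma$ is transverse to all simplices, meets each edge at most once, and meets each tetrahedron in a single disc or not at all. To obtain one, triangulate a collar $\Gamma\times[-1,1]$ so that the second coordinate is linear on each simplex. Extend this triangulation to $M$ \cite[Theorem 10.6]{Mun66}, and take a fine linear subdivision with no vertex on $\Gamma=\Gamma\times\{0\}$. Let $w$ be the number of edges that $\Gamma$ crosses.

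An orientable $3$-manifold is parallelizable, so $M$ has a global orthonormal frame $E_1,E_2,E_3$. For $y$ in a small ball $D=\{|y|<\sigma\}\subset\R^3$, put
\[
\psi_y(q)=\exp_q\Big(\sum_i y_iE_i(q)\Big).
\]
Take $\sigma$ so small that the following hold. Each $\psi_y$ is a diffeomorphism of $M$. The shifted triangulation $\cT_y=\psi_y(\cT)$ has simplices of diameter less than $\rho$ and no vertex on $\Gamma$, and $\Gamma$ crosses the same $w$ edges of it, each once. For each $q$, the map $y\mapsto\psi_y(q)$ is a diffeomorphism from $D$ onto $B(q,\sigma)$. We denote its inverse by $z\mapsto Y(q,z)$. Fix a probability measure $\mu$ with a smooth density $f$ compactly supported in $D$.

\medskip\noindent\textbf{Step 1. If $\delta$ is small, then for some $y$ the surface $S$ crosses the same edges of $\cT_y$ as $\Gamma$, each exactly once.}
Let $w_S(y)$ be the total number of intersections of $S$ with the edges of $\cT_y$. For an edge $e:[0,1]\to M$ of $\cT$, the points of $S\cap\psi_y(e)$ correspond to the solutions $(s,z)\in[0,1]\times S$ of $Y(e(s),z)=y$. The area formula gives
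\[
\int_D\#\big(S\cap\psi_y(e)\big)\,d\mu(y)=\int_S\left(\int_0^1f\big(Y(e(s),z)\big)\,J(s,z,T_zS)\,ds\right)d\cH^2(z).
\]
Here $J(s,z,T)$ is the Jacobian of $(s,z)\mapsto Y(e(s),z)$ along $\R\oplus T$, and the integrand is zero where $Y$ is undefined. The inner integral is a continuous function of $(z,T_zS)$ that does not otherwise depend on $S$. Summing over the edges and using varifold convergence, we get
\begin{equation}\label{eq:crofton}
\int_Dw_S\,d\mu\longrightarrow\int_Dw_\Gamma\,d\mu=w\qquad\text{as }\bF(S,\Gamma)\to0 .
\end{equation}

Choose sides $\Omega_S$ and $\Omega_\Gamma$ with $\vol(\Omega_S\triangle\Omega_\Gamma)\to0$. Call $y$ \emph{good} if the $2$-skeleton of $\cT_y$ misses the punctate set of $S$, all simplices of $\cT_y$ are transverse to $S^\circ$, and no vertex of $\cT_y$ lies in $\Omega_S\triangle\Omega_\Gamma$. The first two conditions hold for almost every $y$, by Sard's theorem. The third fails on a set of $\mu$-measure $O(\vol(\Omega_S\triangle\Omega_\Gamma))$. So the measure of the good set tends to $1$. By \eqref{eq:crofton}, for small $\delta$ we cannot have $w_S\ge w+1$ on the whole good set. Fix a good $y$ with $w_S(y)\le w$.

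Each of the $w$ edges crossed by $\Gamma$ has its endpoints on opposite sides of $S$, and hence meets $S$. So $S$ meets each of these edges exactly once, and meets no other edge.

\medskip\noindent\textbf{Step 2. Some tetrahedron of $\cT_y$ contains a non-separating loop.}
The intersection of $S$ with a triangle of $\cT_y$ is a compact $1$-manifold. By Step 1, it consists of finitely many interior loops and at most one arc. The arc is present exactly when $\Gamma$ meets the corresponding triangle of $\cT$, and it joins the same two edges as $\Gamma$ does. So on the boundary of a tetrahedron $\Delta$, the arcs form a single loop $c_\Delta$ if $\Gamma$ meets the corresponding tetrahedron of $\cT$. Otherwise there are no arcs on $\partial\Delta$.

Suppose that no closed tetrahedron contains a non-separating loop of $S$. Cut $S^\circ$ along all the interior loops of the triangles, and cap both sides abstractly with discs. These loops are separating, so the genus is unchanged. The new surface is a union of pieces $S_\Delta$ glued along the arcs, where $S_\Delta$ is $S^\circ\cap\Delta$ with discs attached. Each $S_\Delta$ has genus $0$, because $\Delta$ contains no non-separating loop. Its boundary is either empty or the single loop $c_\Delta$, which separates it from the rest of the surface.

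We can therefore delete the pieces without boundary, and replace the others one at a time by discs, without changing the genus. What remains is a union of discs glued in the same pattern as the discs into which $\cT$ cuts $\Gamma$. It is thus homeomorphic to $\Gamma$, and $\fg(S)=\fg(\Gamma)$, contrary to assumption.

Since each tetrahedron lies in a ball of radius $\rho$, the proof is complete.
\end{proof}

\section{Pinch-off processes and genus reduction}\label{sec:pinch}

\subsection{Collapsing a ball}
Fix $r_0>0$ such that every $\exp_p$ is $2$-bi-Lipschitz on the ball of radius $3r_0$.

\begin{lem}\label{lem:collapse}
Let $\Psi:X\to\cS_{\le g}(M)$ be a Simon--Smith family, and let $p\in M$, $0<r<r_0$ and $\eps>0$. There is a deformation $H$ of $\Psi$, supported in $B=B(p,3r)$, such that for all $t$ and $x$:
\begin{enumerate}
\item $\fg(H(1,x))\le\fg\big(\Psi(x)\setminus\overline B(p,r)\big)$;
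\item $\area(H(t,x)\cap B)\le1000\,\area(\Psi(x)\cap B)+\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
We work in normal coordinates at $p$, and ignore area until the last step.

\medskip\noindent\textbf{Step 1. Near one parameter.}
Fix $x_0\in X$. By Sard's theorem, there is a closed interval $I\subset(r,2r)$ of positive length such that the spheres $\partial B(p,s)$, $s\in I$, miss $P(x_0)$ and are transverse to $\Psi(x_0)$. Identify the shell they form with $S^2\times I$, sphere by sphere, so that $\Psi(x_0)$ meets it in $C\times I$, where $C$ is a finite union of disjoint circles. For $x$ in a neighborhood $O$ of $x_0$, the part of $\Psi(x)$ in the shell is a graph over $C\times I$, in the $S^2$ direction, of a function $u_x$ with $C^1$ norm less than a small fixed constant.

Given any closed subinterval $J\subset I$ with an interior point $s_0$, we deform $\Psi|_O$ in three stages. In each stage $t$ runs from $0$ to $1$.
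\begin{enumerate}[label=(\alph*)]
\item \emph{Straighten.} Replace $u_x$ by $(1-t\alpha(s))u_x$, where $0\le\alpha\le1$ is smooth, is supported in the interior of $J$, and equals $1$ near $s_0$. Near $S^2\times\{s_0\}$, every surface is now the product of $C$ with an interval.
\item \emph{Pinch.} Choose a circle of $C$ that bounds a disc in $S^2$ containing no other circle of $C$. On a slightly larger disc, take a coordinate $z$ in which this circle is $\{|z|=1\}$. Replace the cylinder $\{|z|=1\}$ by
\[
\{(z,s):|z|^2=1-2t\beta(s)\}.
\]
Here $\beta\ge0$ is a bump function supported where the surface is a product, with a non-degenerate maximum $\beta(s_0)=1$ and no other critical point in $\{\beta>0\}$. The only singularity is a double cone at $t=1/2$, so this is one surgery. Afterwards the surface is again a product near $S^2\times\{s_0\}$, with one circle fewer. Repeat until it misses $\partial B(p,s_0)$.
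\item \emph{Shrink.} Dilate the part of the surface inside $B(p,s_0)$ by the factor $1-t$.
\end{enumerate}
Each stage is a pinch-off process through punctate surfaces, and satisfies Definition \ref{def:family} jointly in $(t,x)$. Indeed, the old punctures are carried along or discarded, and the only new ones are the cone points and $p$. Closedness is clear from the formulas, and so is continuity of area, using the uniform $C^1$ bound in (a).

This construction applies to any Simon--Smith family that agrees with $\Psi$ in $S^2\times J$, and it is supported in $\overline B(p,\max J)$. By \ref{D3}, stages (a) and (b) do not raise the genus of the part outside $\overline B(p,\min J)$. Stage (c) leaves only a subset of that part, and possibly $p$. So the final genus is at most the initial genus outside $\overline B(p,\min J)$.

\medskip\noindent\textbf{Step 2. All parameters.}
Cover $X$ by finitely many such neighborhoods $O_1,\dots,O_l$, with intervals $I_1,\dots,I_l$. Choose pairwise disjoint subintervals $J_i\subset I_i$, and renumber so that $J_1<\dots<J_l$. Choose continuous $\chi_i:X\to[0,1]$ supported in $O_i$ with $\max_i\chi_i\equiv1$.

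For $i=1,\dots,l$ in turn, perform the deformation of Step 1 for $J_i$, cut off by $\chi_i$. This is possible because the earlier deformations change nothing outside $B(p,\min J_i)$. We obtain a deformation $G$ supported in $B(p,2r)$. It satisfies (1), because each $x$ has $\chi_i(x)=1$ for some $i$, and the later deformations do not raise the genus.

\medskip\noindent\textbf{Step 3. Squeezing.}
Let $\theta$ be a smooth function with $0\le\theta'\le2/r$ that equals $0$ on $[0,2r]$ and $1$ on $[3r,\infty)$. For $0<\tau\le1$, define a diffeomorphism of $M$ supported in $B$ by
\[
R_\tau(q)=\big(\tau+(1-\tau)\theta(|q|)\big)\,q .
\]
Then $R_1=\id$. In our coordinates $R_\tau$ is $7$-Lipschitz, and on $B(p,2r)$ it is the dilation by $\tau$. So it multiplies areas in $M$ by at most $(4\cdot7)^2<1000$, and areas in $B(p,2r)$ by at most $16\tau^2$.

The area of $G(t,x)$ is continuous on a compact set, so we can choose $\tau_0$ with $16\tau_0^2\max\area(G)\le\eps$. Let $H$ be the isotopy $R_\tau(\Psi(x))$, with $\tau$ decreasing from $1$ to $\tau_0$, followed by $R_{\tau_0}(G(t,x))$. Then (1) still holds. So does (2), because $G(t,x)$ agrees with $\Psi(x)$ outside $B(p,2r)$.
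\end{proof}

\subsection{Proof of Proposition \ref{prop:reduce}}\mbox{}

\medskip\noindent\textbf{Step 0. Set up.}
Put
\[
n=2^mN,\qquad\eps'=\frac{\eps}{(n+1)\,1000^n},\qquad r_k=10^k\rho\quad(k=1,\dots,n).
\]
Here $\rho>0$ is so small that $r_n<r_0$ and $\Gamma$ has area less than $\eps'/2$ in every ball of radius $4r_n$. Choose $\delta$ so that Proposition \ref{prop:loop} holds for $\Gamma$ and $\rho$, and so that $\bF(S,\Gamma)<\delta$ implies
\begin{equation}\label{eq:small}
\area(S\cap B(q,3r_n))\le\eps'\qquad\text{for all }q\in M.
\end{equation}
The latter is arranged by testing the two varifolds against cut-off functions with Lipschitz constant $1/r_n$. Let $\Psi$ and $K$ be as in the proposition.

\medskip\noindent\textbf{Step 1. Locally, $N$ balls suffice.}
We claim that each $x_0\in K$ has a neighborhood $O$ and points $p_1,\dots,p_N\in M$, repetitions allowed, such that
\begin{equation}\label{eq:centers}
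\text{if $x\in O$ and $\fg(\Psi(x))=g$, then $\Psi(x)$ has a non-separating loop in some $B(p_i,\rho)$.}
\end{equation}

If $\fg(\Psi(x_0))=g$, Proposition \ref{prop:loop} gives a non-separating loop in a ball $B(p_1,\rho)$. This loop, and a second one crossing it once, can be taken to avoid $P(x_0)$. By smooth convergence, both persist on $\Psi(x)$ for $x$ near $x_0$.

If $\fg(\Psi(x_0))<g$, let the $p_i$ include the points of $P(x_0)$. Surround these points by disjoint closed balls of radius less than $\rho$ whose boundaries are transverse to $\Psi(x_0)$. For $x$ near $x_0$, the part of $\Psi(x)$ outside the balls is diffeomorphic to that of $\Psi(x_0)$, so it has genus less than $g$. If none of the closed balls contains a non-separating loop of $\Psi(x)$, then the loops on their boundaries are separating and the parts inside have genus $0$. In that case $\fg(\Psi(x))<g$. This proves the claim.

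\medskip\noindent\textbf{Step 2. Construction of $H$.}
Take a cubical grid in $\R^m$ so fine that, for each closed cube $Q$ meeting $K$, the set $Q\cap K$ lies in one of the neighborhoods $O$. Let $p_{Q,1},\dots,p_{Q,N}$ be the corresponding points. Sort these cubes into $2^m$ classes according to the parities of their grid coordinates. Cubes in one class are disjoint. So we can choose continuous $\chi_Q:X\to[0,1]$, equal to $1$ on $Q\cap X$, whose supports are disjoint within each class.

Number the pairs consisting of a class and an index $i\in\{1,\dots,N\}$ by $k=1,\dots,n$. The deformation $H$ consists of $n$ successive rounds. In round $k$, for each cube $Q$ of the $k$-th pair's class, apply Lemma \ref{lem:collapse} to the current family with center $p_{Q,i}$, radius $r_k$ and error $\eps'$, and cut off the result by $\chi_Q$. As the supports are disjoint, these combine into one deformation.

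Fix $x\in K$. At $x$, round $k$ is supported in a single ball $B_k$ of radius $3r_k$, or is trivial, in which case we put $B_k=\emptyset$.

\medskip\noindent\textbf{Step 3. The genus drops.}
By \ref{D3} we may assume that $\fg(\Psi(x))=g$. Choose a cube $Q$ containing $x$. By \eqref{eq:centers} and \eqref{eq:drop}, one of the points $p=p_{Q,i}$ satisfies $\fg(\Psi(x)\setminus\overline B(p,\rho))\le g-1$. Let $k$ be the round in which this point is used, and let $S$ be the surface at $x$ just before that round.

The diameters of $B_1,\dots,B_{k-1}$ add up to at most $6(r_1+\dots+r_{k-1})<\frac23r_k<r_k-\rho$. So some sphere $\partial B(p,s)$ with $\rho<s<r_k$ misses the closures of all these balls. Each earlier round thus takes place either inside this sphere or in a compact set outside it. By \ref{D3},
\[
\fg\big(S\setminus\overline B(p,r_k)\big)\le\fg\big(S\setminus\overline B(p,s)\big)\le\fg\big(\Psi(x)\setminus\overline B(p,s)\big)\le g-1 .
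\]
Since $\chi_Q(x)=1$, Lemma \ref{lem:collapse}(1) shows that the genus after round $k$ is at most $g-1$. The later rounds do not raise it.

\medskip\noindent\textbf{Step 4. The added area is small.}
Outside $E=B_1\cup\dots\cup B_n$, the surface $H(t,x)$ agrees with $\Psi(x)$. Let $a_0=\area(\Psi(x)\cap E)$, and let $a_k$ be the supremum of the area in $E$ during round $k$. Then $a_0\le n\eps'$ by \eqref{eq:small}, and $a_k\le1000\,a_{k-1}+\eps'$ by Lemma \ref{lem:collapse}(2). Hence
\[
a_k+\eps'\le1000^k(a_0+\eps')\le1000^n(n+1)\eps'=\eps
\]
for every $k$. Therefore $\area(H(t,x)\setminus\Psi(x))\le\eps$ for all $t$. This proves Proposition \ref{prop:reduce}, and with it Theorem \ref{thm:main}. \qed

\end{document}
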